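\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}

\title{A short proof of Tait's theorems on the Colin de Verdi\`ere parameter, excluded minors, and the spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For large $n$, Tait found the $n$-vertex graph of maximum spectral radius among graphs with Colin de Verdi\`ere parameter at most $m$ and among graphs with no $K_r$ minor, and he gave a sharp bound for graphs with no $K_{s,t}$ minor. We prove all three theorems by one short argument. An inner product shows that the leading eigenvector of an extremal graph is close to that of a complete bipartite graph. A single comparison of Rayleigh quotients then shows that the vertices with large entries are adjacent to all other vertices.
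\end{abstract}

\section{Introduction}

A family of graphs is \emph{minor-closed} if it is closed under deleting vertices, deleting edges, and contracting edges. By a theorem of Mader \cite{Mader}, the graphs in such a family have bounded average degree, unless the family contains every graph. The exact maximum number of edges is rarely known. The maximum spectral radius is better understood, and Tait \cite{Tait} proved the following three theorems about it. We write $\vee$ for the join, $+$ for disjoint union, and $P_n$ for the path on $n$ vertices.

\begin{theorem}\label{CdV}
Fix $m\geq 2$ and let $n$ be sufficiently large. Then $K_{m-1}\vee P_{n-m+1}$ is the unique graph of maximum spectral radius among $n$-vertex graphs whose Colin de Verdi\`ere parameter is at most $m$.
\end{theorem}

\begin{theorem}\label{Kr}
Fix $r\geq 3$ and let $n$ be sufficiently large. Then $K_{r-2}\vee (n-r+2)K_1$ is the unique graph of maximum spectral radius among $n$-vertex graphs with no $K_r$ minor.
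\end{theorem}

\begin{theorem}\label{Kst}
Fix $t\geq s\geq 2$ and let $n$ be sufficiently large. Then every $n$-vertex graph $G$ with no $K_{s,t}$ minor has spectral radius at most
\[
\rho=\frac{s+t-3+\sqrt{(s+t-3)^2+4\big((s-1)(n-s+1)-(s-2)(t-1)\big)}}{2}.
\]
The value $\rho$ is attained exactly when $t$ divides $n-s+1$ and $G=K_{s-1}\vee \frac{n-s+1}{t}K_t$.
\end{theorem}

The difficulty in each case is to show that an extremal graph is the join of a clique of the right size with some other graph. We do this once for all three families.

\begin{theorem}\label{join}
Let $k,t\geq 1$ and let $\mathcal{G}$ be a minor-closed family such that
\begin{enumerate}[(a)]
\item $K_k\in\mathcal{G}$ and $K_{k+1,t}\notin\mathcal{G}$;
\item if $K_k\vee F\in\mathcal{G}$, where $F$ may have no vertices, then $K_k\vee(F+K_1)\in\mathcal{G}$.
\end{enumerate}
For sufficiently large $n$, every graph of maximum spectral radius among the $n$-vertex members of $\mathcal{G}$ has the form $K_k\vee F$.
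\end{theorem}

Tait's theorems extend results of Tait and Tobin \cite{TaitTobin} on planar and outerplanar graphs, of Hong \cite{Hong} on $K_5$ minors, and of Nikiforov \cite{Nikiforov} on $K_{2,t}$ minors. Zhai and Lin \cite{ZhaiLin} later found the extremal graphs with no $K_{s,t}$ minor for all large $n$. Byrne, Desai, and Tait \cite{BDT} recovered Theorem \ref{Kr} from a general result on families with linear Tur\'an number. Zhai, Fang, and Lin \cite{ZFL} used a stability theorem and an absorbing argument to prove a result which contains Theorem \ref{join} and needs no closure condition like (b). So the statements above are known, and our contribution is the proof.

The proofs in \cite{Tait} and \cite{ZFL} first find $k$ vertices of degree close to $n$. They use these degrees to show that all other eigenvector entries are small, and then modify the graph in several stages. Our proof has two steps. The first (Lemma \ref{vector}) determines the whole eigenvector asymptotically, so it gives the large and the small entries together. The second is one modification of the graph, which supplies all the missing edges at once. We need no lower bound on degrees, no lower bound on the small entries, and no induction to find the $k$ vertices. Apart from the Perron--Frobenius theorem, we quote only Mader's theorem and three basic properties of the Colin de Verdi\`ere parameter. In particular we dispense with four results used in \cite{Tait}: the edge bound for unbalanced bipartite minor-free graphs, the edge bound for connected graphs with no $K_{1,t}$ minor, the behavior of the parameter under clique sums, and the theorems of \cite{TaitTobin}.

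Several ingredients come from earlier work. The closest to our first step is the treatment of hypergraphs of uniformity at least three by Liu and O \cite[Section 3]{LiuO}. Inequality \eqref{product} below and its proof are the graph version of their estimate by degeneracy and common neighbors. The use of degeneracy to bound the spectral radius goes back at least to Hayes \cite{Hayes}. In the second step, spending one common neighbor on each missing edge of the clique is an idea from \cite{Tait}, and rewiring all the exceptional vertices simultaneously appears in \cite{ZFL} and in the work of Sun, Wang, and Yang \cite{SWY}. What we add is the observation that \eqref{product} already gives all the information needed about the eigenvector, and that one inequality pays for both operations.

\subsection{Notation, definitions, and outline}

Graphs are finite and simple. We write $N(v)$ for the neighborhood of $v$, $G[U]$ for the subgraph induced by $U$, $A(G)$ for the adjacency matrix, and $\lambda_1(G)$ for its largest eigenvalue, the spectral radius. For a vector $\x$ indexed by the vertices, put $\x(U)=\sum_{u\in U}\x_u$. Recall that $\lambda_1(G)$ is the maximum of $\x^TA(G)\x$ over unit vectors, that every maximizer is an eigenvector, and that some maximizer is nonnegative. If $G$ is connected, then a nonnegative maximizer is positive and every proper subgraph has smaller spectral radius. Asymptotic notation refers to $n\to\infty$ with $k$ and $t$ fixed.

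A graph $H$ is a minor of $G$ exactly when $G$ has disjoint connected \emph{branch sets}, one for each vertex of $H$, with an edge between any two that correspond to adjacent vertices. We use Mader's theorem in the following form.

\begin{theorem}[\cite{Mader}]\label{mader}
For each graph $H$ there is a constant $d$ such that every graph with at least one vertex and no $H$ minor has a vertex of degree at most $d$.
\end{theorem}

The Colin de Verdi\`ere parameter \cite{Colin} is denoted by $\mu(G)$. It enters only through the properties listed in Theorem \ref{mu facts}. Section \ref{structure} contains the proof of Theorem \ref{join}. Sections \ref{section Kr}, \ref{section Kst}, and \ref{section CdV} deduce Theorems \ref{Kr}, \ref{Kst}, and \ref{CdV}.

\section{The structure of extremal graphs with excluded minors}\label{structure}

Fix $k,t\geq 1$, and let $d$ be the constant of Theorem \ref{mader} for $K_{k+1,t}$. Let $G$ be an $n$-vertex graph with no $K_{k+1,t}$ minor, let $\lambda=\lambda_1(G)$, and let $\x$ be a nonnegative unit eigenvector for $\lambda$. Label the vertices $V=\{1,\dots,n\}$ so that $\x_1\geq\dots\geq\x_n$, and put $K=\{1,\dots,k\}$. Call $\x_u\x_v$ the \emph{weight} of the pair $uv$, so that the edges of $G$ have total weight $\lambda/2$. We use two facts.
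\begin{enumerate}[(F1)]
\item Any $k+1$ vertices have fewer than $t$ common neighbors.
\item If $\x_u\leq\eta$ for all $u\in U$, then the edges of $G[U]$ have total weight at most $d\eta\,\x(U)$.
\end{enumerate}
The first holds because $G$ contains no $K_{k+1,t}$. For the second, remove the vertices of $G[U]$ one at a time, always choosing one of current degree at most $d$. The edges removed with $u$ weigh at most $d\eta\,\x_u$ in total.

\begin{lemma}\label{vector}
If $\lambda\geq\sqrt{k(n-k)}$, then $\x_k=1/\sqrt{2k}+o(1)$ and $\x_{k+1}=o(1)$.
\end{lemma}

\begin{proof}
Let $\ell=\lceil\log n\rceil$ and $L=\{1,\dots,\ell\}$. Since $\x$ is a unit vector, its entries outside $L$ are at most $1/\sqrt{\ell}$, and $\x(V)\leq\sqrt n$. By (F2), the edges avoiding $L$ have total weight at most $d\sqrt{n/\ell}=o(\sqrt n)$. The edges meeting $L$ have total weight at most
\[
\sum_{v\in V}\x_v\cdot\x(N(v)\cap L).
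\]
By (F1), at most $t\ell^{k+1}$ vertices $v$ have more than $k$ neighbors in $L$, and together they contribute at most $t\ell^{k+2}=o(\sqrt n)$ to this sum. For every other $v$ we have $\x(N(v)\cap L)\leq\x(K)$, as $K$ carries the $k$ largest entries. Since $\x(K)^2\leq k$, we obtain
\begin{equation}\label{product}
\lambda/2\leq \x(K)\,\x(V)+o(\sqrt n)=\x(K)\,\x(V\setminus K)+o(\sqrt n).
\end{equation}

Let $\y$ be the unit vector equal to $1/\sqrt{2k}$ on $K$ and to $1/\sqrt{2(n-k)}$ elsewhere, which is the leading eigenvector of $K_{k,n-k}$. The inequality $(a+b)^2\geq 4ab$, together with \eqref{product} and the hypothesis on $\lambda$, gives
\[
(\x^T\y)^2=\left(\frac{\x(K)}{\sqrt{2k}}+\frac{\x(V\setminus K)}{\sqrt{2(n-k)}}\right)^2\geq\frac{2\,\x(K)\,\x(V\setminus K)}{\sqrt{k(n-k)}}\geq 1-o(1).
\]
As $\x^T\y\geq 0$, it follows that $\|\x-\y\|^2=2-2\,\x^T\y=o(1)$. Now compare the entries of $\x$ and $\y$ at $k$ and at $k+1$.
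\end{proof}

\begin{proof}[Proof of Theorem \ref{join}]
Let $G$ be extremal. By (a) it has no $K_{k+1,t}$ minor, so we may use the notation above. By (a) and (b), the family $\mathcal{G}$ contains $K_k\vee(n-k)K_1$, and so $\lambda\geq\lambda_1(K_{k,n-k})=\sqrt{k(n-k)}$. For large $n$, Lemma \ref{vector} gives
\begin{equation}\label{gap}
\x_k>(d+t)\,\x_{k+1}.
\end{equation}

Let $T$ be the set of vertices adjacent to all of $K$, and let $R=V\setminus(K\cup T)$. Let $q$ be the number of nonadjacent pairs in $K$. Choose a set $Z\subseteq T$ of size $\min\{q,|T|\}$, and assign distinct nonadjacent pairs of $K$ to its vertices. Put $U=R\cup Z$. Form $H$ from $G$ by deleting every edge of $G-K$ that meets $U$ and adding every missing edge that meets $K$. Thus
\[
H=K_k\vee\big(G[T\setminus Z]+|U|K_1\big).
\]

We claim that $H\in\mathcal{G}$. By (b), it is enough to show that $K_k\vee G[T\setminus Z]\in\mathcal{G}$. If $Z=T$, this graph is $K_k$. Otherwise $|Z|=q$, and the graph is a minor of $G$: delete $R$, and contract each vertex of $Z$ into one member of its assigned pair, which makes that pair adjacent.

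Next we compare weights. Each $v\in U$ has its own added edge of weight at least $\x_k\x_v$. For $v\in R$ take a missing edge from $v$ to $K$, and for $v\in Z$ take the assigned pair, whose weight is at least $\x_k^2$. So the added edges weigh at least $\x_k\,\x(U)$. The deleted edges inside $U$ weigh at most $d\,\x_{k+1}\,\x(U)$, by (F2). The other deleted edges go from $U$ to $T\setminus Z$. By (F1) applied to $K\cup\{v\}$, each $v\in U$ has fewer than $t$ neighbors in $T$, so these edges weigh at most $t\,\x_{k+1}\,\x(U)$. Since $G$ is extremal,
\[
\lambda\geq\lambda_1(H)\geq\x^TA(H)\x\geq\lambda+2\big(\x_k-(d+t)\,\x_{k+1}\big)\,\x(U).
\]
By \eqref{gap}, we have $\x(U)=0$ and equality throughout. Hence $\x$ is a nonnegative maximizer for the connected graph $H$, so it is positive, and $U$ is empty. Now $R=\emptyset$ gives $T=V\setminus K\neq\emptyset$, and then $Z=\emptyset$ gives $q=0$. That is, $G=K_k\vee G[T]$.
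\end{proof}

\section{Graphs with no $K_r$ minor}\label{section Kr}

\begin{proof}[Proof of Theorem \ref{Kr}]
The graph $K_{r-2}\vee F$ has a $K_r$ minor if and only if $F$ has an edge. Indeed, an edge of $F$ completes a $K_r$, and in any $K_r$ minor at least two branch sets lie in $F$. Also, contracting a matching of size $r-2$ in $K_{r-1,r-1}$ gives $K_r$. So the graphs with no $K_r$ minor satisfy (a) and (b) with $k=r-2$ and $t=r-1$. By Theorem \ref{join}, an extremal graph is $K_{r-2}\vee F$, and $F$ has no edges.
\end{proof}

\section{Graphs with no $K_{s,t}$ minor}\label{section Kst}

The following lemma will settle the case of equality.

\begin{lemma}\label{regular}
Let $t\geq 2$. If $F$ is $(t-1)$-regular and has neither $K_{1,t}$ nor $K_{2,t-1}$ as a minor, then every component of $F$ is $K_t$.
\end{lemma}

\begin{proof}
This is clear for $t=2$. It holds for $t=3$ because a cycle of length at least four has a $K_{2,2}$ minor. Let $t\geq4$, and observe that for every vertex $w$,
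\begin{equation}\label{local}
\text{each $u\in N(w)$ is adjacent to all but at most one of the other vertices of $N(w)$.}
\end{equation}
Otherwise, contracting $uw$ would give a vertex of degree at least $(t-2)+2=t$.

If some component is not complete, there are distinct nonadjacent vertices $u,v$ for which $C=N(u)\cap N(v)$ is nonempty. For each $w\in C$, \eqref{local} shows that the other $t-3\geq1$ neighbors of $w$ are adjacent to both $u$ and $v$. Hence $N(w)\subseteq C\cup\{u,v\}$, and $|C|\geq2$. Since $F$ contains no $K_{2,t-1}$, there is a vertex $u'\in N(u)\setminus C$. It lies outside $C\cup\{u,v\}$, so it has no neighbor in $C$. This contradicts \eqref{local} for the neighborhood $N(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Kst}]
The graphs with no $K_{s,t}$ minor satisfy (a) with $k=s-1$. To check (b), suppose that $K_{s-1}\vee(F+K_1)$ has a $K_{s,t}$ minor, and let $v$ be the added vertex. Its degree is $s-1$, less than the minimum degree of $K_{s,t}$, so $\{v\}$ is not a branch set. Therefore the minor survives either deleting $v$ or contracting $v$ into one of its neighbors. Both operations give $K_{s-1}\vee F$, so (b) holds.

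By Theorem \ref{join}, an extremal graph is $G=K_{s-1}\vee F$ for some $F$. As noted in \cite{ZhaiLin}, $F$ has no $K_{1,t}$ or $K_{2,t-1}$ minor, since the join of either graph with $K_{s-1}$ contains $K_{s,t}$. In particular $F$ has maximum degree at most $t-1$. Let $\x$ be a positive eigenvector for $\lambda=\lambda_1(G)$, and let $a$ and $b$ be the sums of its entries over the clique and over $F$. Summing the eigenvalue equation over each of these two sets gives
\begin{align*}
\lambda a&=(s-2)a+(s-1)b,\\
\lambda b&=(n-s+1)a+\sum_{v\in V(F)}\deg_F(v)\,\x_v\leq(n-s+1)a+(t-1)b.
\end{align*}
Hence $\lambda>s-2$ and
\[
(\lambda-s+2)(\lambda-t+1)\leq(s-1)(n-s+1),
\]
with equality exactly when $F$ is $(t-1)$-regular. The larger root of the corresponding quadratic equation is $\rho$, and the smaller root is less than $s-2$. So $\lambda\leq\rho$, which proves the bound. Any graph in the family attaining $\rho$ is therefore extremal, so it is $K_{s-1}\vee F$ with $F$ regular of degree $t-1$. By Lemma \ref{regular}, $F$ is a disjoint union of copies of $K_t$.

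Conversely, for such an $F$ the same computation gives $\lambda_1(K_{s-1}\vee F)=\rho$. This graph has no $K_{s,t}$ minor: at most $s-1$ branch sets could meet the clique, and the remaining ones, at least $t+1$ in number, would lie in a single component of $F$.
\end{proof}

\section{Graphs with $\mu(G)\leq m$}\label{section CdV}

We need three standard properties of $\mu$, all of which can be found in the survey of van der Holst, Lov\'asz, and Schrijver.

\begin{theorem}[\cite{Colin, HLS}]\label{mu facts}
Let $F$ be a graph.
\begin{enumerate}[(i)]
\item If $F'$ is a minor of $F$, then $\mu(F')\leq\mu(F)$.
\item $\mu(F)\leq1$ exactly when every component of $F$ is a path.
\item If $F$ has an edge, then $\mu(K_1\vee F)=\mu(F)+1$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{CdV}]
By (i), the family $\mathcal{G}$ of graphs with $\mu\leq m$ is minor-closed. We claim that
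\begin{equation}\label{paths}
K_{m-1}\vee F\in\mathcal{G}\quad\text{if and only if every component of $F$ is a path.}
\end{equation}
If $F$ has an edge, then $\mu(K_{m-1}\vee F)=\mu(F)+m-1$ by (iii), and \eqref{paths} follows from (ii). If $F$ has no edge, then it is a subgraph of a path with an edge, and $K_{m-1}\vee F\in\mathcal{G}$ by (i).

Contracting a matching of size $m-1$ in $K_{m,m+2}$ gives $K_{m-1}\vee K_{1,3}$. So by \eqref{paths}, the family $\mathcal{G}$ satisfies (a) and (b) with $k=m-1$ and $t=m+2$. Theorem \ref{join} and \eqref{paths} now show that an extremal graph is a spanning subgraph of $K_{m-1}\vee P_{n-m+1}$. The latter graph is connected and belongs to $\mathcal{G}$, so none of its proper subgraphs is extremal.
\end{proof}

\end{document}
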